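\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Kb}{\overline K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\df}{def}

\title{Defect, effective degrees and roots of key polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{defect, valued fields, key polynomials, henselization}
\subjclass{13A18, 12J10, 12J20}

\begin{document}

\begin{abstract}
The defect of a finite simple extension of valued fields is the product of the effective degrees of its limit key polynomials. We give a short proof of this theorem, in any rank and over a base field which need not be henselian. The proof counts roots in ultrametric balls. It assumes no result on key polynomials and rests only on the conjugacy of the extensions of a valuation to an algebraic closure.
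\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The defect of a finite extension of valued fields is the part of its local degree that the value groups and the residue fields do not explain. For a simple extension of a henselian field, M.~Vaqui\'e \cite{V1} showed that it is the product of the jumps in degree at the limit key polynomials. J.-C.~San Saturnino \cite[Corollaries 4.3 and 4.5]{SS} replaced the jumps by the effective degrees $d_l$ and gave, over an arbitrary valued field, the formula
\[ d_{L|K}(\mu',\mu)=\prod_{l\ \mathrm{limit}} d_l . \]
His argument uses Vaqui\'e's computation of the degree of a key polynomial \cite{V1}, a theorem on Newton polygons over henselian fields \cite{V2} and a result of W.~Mahboub on limit key polynomials \cite{M}. The general case is then referred to the henselization $K^h$.

This last step is delicate, because a key polynomial over $K$ may become reducible over $K^h$. It is carried out in full by E.~Nart and J.~Novacoski \cite[Theorem 6.14]{NN}, whose proof is the one quoted in recent work such as \cite{DB}. They start from the Mac Lane--Vaqui\'e structure theorem and prove a generalized Hensel lemma by means of Newton polygons. They then show that the graded algebra of a valuation of $K[x]$ is unchanged on passing to $K^h[x]$, and transport each augmentation to $K^h$.

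The proof given here needs none of these results, and it never constructs key polynomials over $K^h$. Write $L=K(\theta)$ and let $a_i$ be a root of the key polynomial $Q_i$ closest to $\theta$. We follow two integers as $i$ grows: the degree of $a_i$ over $K^h$, and the product $ef$ for $K(a_i)|K$. The first is multiplied by the effective degree at every step. The second is multiplied by it at successor steps and is unchanged at limit steps. Their quotient is the defect, and the formula follows.

Several of our intermediate statements are known, although we prove all of them. The description of truncations by balls comes from the theory of minimal pairs \cite{APZ,N}. The expression of the effective degree as a quotient of numbers of roots is due to A.~Dutta \cite{D}, as is the auxiliary valuation of Lemma \ref{gauss}. Versions of Lemma \ref{orbit} appear in \cite[\S2]{DG} and \cite[\S3]{DB}. The study of the defect along a chain of approximations of $\theta$ is found in \cite{AK}.

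The closest arguments are those of Dutta--Ghosh \cite{DG} and Dutta--Mahboub \cite{DM}. The ratios of Lemma \ref{hstep} are used for distinguished pairs in \cite[\S3]{DG}, where they depend on the isomorphism of graded algebras of \cite{NN}. For statements akin to Lemma \ref{main}, see \cite[Proposition 5.6]{NN} and \cite[Corollary 3.13]{NNP}. The equality of values on which that lemma rests occurs in the proof of \cite[Proposition 4.1]{DM}, which extends \cite[Proposition 6.5]{MMS}; we obtain it by a Euclidean division in the manner of Mac Lane \cite{ML} and Kaplansky \cite{Ka}. Our contribution is to combine this equality directly with the conjugation theorem. This treats successor and limit steps together, and reduces the formula to a single induction over $K$.

Sections 1 and 2 interpret the denominator and the numerator of the defect. Section 3 defines key polynomials and reads their effective degrees on their roots. Section 4 proves the formula and its corollaries. Section 5 deduces the property of defectless extensions of rank $1$ that links the formula to local uniformization in \cite{SS}; we do not return to that application itself.

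\medskip
\noindent\textbf{Notation.} Throughout, $(K,\mu)$ is a valued field of arbitrary rank and characteristic, and $L=K(\theta)$ is a finite extension, not necessarily separable, endowed with an extension of $\mu$. We extend the latter to an algebraic closure $\Kb\supset L$ and still call it $\mu$; its value group is $\Gamma$. Let $P$ be the minimal polynomial of $\theta$ over $K$, and put
\[ \mu'(f)=\mu(f(\theta)) \]
for every polynomial $f$. For a field $K\subset E\subset\Kb$, we write $\Gamma_E$ for its value group and $k_E$ for its residue field. Roots are taken in $\Kb$ and counted with multiplicity.

\section{Graded algebra of a finite extension}

\begin{defi}
For a field $K\subset E\subset\Kb$, the \textbf{graded algebra} of $E$ is
\[ G_E=\bigoplus_{\gamma\in\Gamma}\{z\in E\mid\mu(z)\geqslant\gamma\}/\{z\in E\mid\mu(z)>\gamma\}\ \subset\ G_{\Kb}. \]
For $z\neq0$, we write $\ini(z)$ for the class of $z$ in degree $\mu(z)$.
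\end{defi}

The nonzero homogeneous elements of $G_E$ are the $\ini(z)$, $z\in E^*$, and they are units. If $z_1,\dots,z_s\in\Kb^*$ have the same value $\gamma$, then $\sum\ini(z_n)$ is zero when $\mu(\sum z_n)>\gamma$, and equals $\ini(\sum z_n)$ otherwise.

\begin{lem}\label{rank}
If $E|K$ is finite, $G_E$ is a free $G_K$-module of rank $[\Gamma_E:\Gamma_K][k_E:k_K]$.
\end{lem}

\begin{proof}
Choose $y_s\in E^*$ whose values represent $\Gamma_E/\Gamma_K$, and $u_t\in E$ of value $0$ whose residues form a basis of $k_E$ over $k_K$. Each $\gamma\in\Gamma_E$ equals $\mu(cy_s)$ for a unique $s$ and some $c\in K^*$. The component of degree $\gamma$ of $G_E$ is then $k_E\ini(cy_s)=\bigoplus_t k_K\ini(c)\ini(y_su_t)$. Since $k_K\ini(c)$ is the component of degree $\mu(c)$ of $G_K$, the $\ini(y_su_t)$ form a basis.
\end{proof}

\section{Henselization and defect}

Let $D=\{\sigma\in\Aut(\Kb|K)\mid\mu\circ\sigma=\mu\}$. The \textbf{henselization} $K^h$ is the fixed field of $D$ in the separable closure of $K$. The group $D$ is closed, so $D=\Aut(\Kb|K^h)$. As $K^h|K$ is separable, an irreducible polynomial of $K[x]$ has no repeated factor in $K^h[x]$.

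We use the classical \emph{conjugation theorem} \cite[Theorem 3.2.15]{EP} in the following form. If $K\subset E\subset\Kb$ and a valuation $\nu:\Kb^*\to\Gamma$ agrees with $\mu$ on $E$, then $\nu\circ\rho=\mu$ for some $\rho\in\Aut(\Kb|E)$.

\begin{defi}
For $a\in\Kb$, let $H_a$ be the minimal polynomial of $a$ over $K^h$, and put
\[ h(a)=\deg H_a,\qquad r(a)=[\Gamma_{K(a)}:\Gamma_K][k_{K(a)}:k_K],\qquad \df(a)=\frac{h(a)}{r(a)}. \]
The \textbf{defect} of $L|K$ at $\mu'$ is $d_{L|K}(\mu',\mu)=\df(\theta)$.
\end{defi}

\begin{lem}\label{conj}
Let $a,b\in\Kb$. If $\mu(f(a))=\mu(f(b))$ for all $f\in K[x]$, then $b$ is a root of $H_a$.
\end{lem}

\begin{proof}
The same polynomials of $K[x]$ vanish at $a$ and at $b$, so $b=\tau(a)$ for some $\tau\in\Aut(\Kb|K)$. By hypothesis, $\mu\circ\tau$ agrees with $\mu$ on $K(a)$. Hence $\mu\circ\tau\circ\rho=\mu$ for some $\rho\in\Aut(\Kb|K(a))$. Then $\tau\rho$ belongs to $D$ and sends $a$ to $b$.
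\end{proof}

A \textbf{ball} of radius $\eps\in\Gamma$ is a set $B=\{z\in\Kb\mid\mu(z-c)\geqslant\eps\}$ with $c\in\Kb$. For a polynomial $f\neq0$, let $N_B(f)$ be the number of its roots in $B$.

\begin{lem}\label{orbit}
If $a$ and $b$ lie in a ball $B$, then $h(b)/h(a)=N_B(H_b)/N_B(H_a)$.
\end{lem}

\begin{proof}
The sets $\sigma(B)$, $\sigma\in D$, are balls of the same radius, so any two are equal or disjoint. Each contains exactly $N_B(H_a)\geqslant1$ roots of $H_a$. Together they contain all of these roots, on which $D$ acts transitively. So the number $t$ of such balls is finite and $h(a)=tN_B(H_a)$. Likewise $h(b)=tN_B(H_b)$.
\end{proof}

\section{Key polynomials and their roots}

Let $Q_i\in K[x]$ be monic, different from $P$, of degree $m_i$ with $1\leqslant m_i\leqslant\deg P$. Then $\beta_i=\mu'(Q_i)$ is finite. Every nonzero $f\in K[x]$ has a unique expansion $f=\sum_n c_nQ_i^n$ with $c_n\in K[x]$ and $\deg c_n<m_i$. The \textbf{truncation} $\mu'_i$ and the \textbf{effective degree} $\delta_i$ are given by
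\[ \mu'_i(f)=\min_n\{\mu'(c_n)+n\beta_i\},\qquad \delta_i(f)=\max\{n\mid\mu'(c_n)+n\beta_i=\mu'_i(f)\}. \]
The value $\mu'_i(f)$ is finite and at most $\mu'(f)$.

\begin{defi}\label{key}
Let $\{Q_i\}_{1\leqslant i\leqslant\lambda}$ be a family of monic polynomials of $K[x]$ indexed by ordinals, of degrees $1\leqslant m_i\leqslant\deg P$, with $Q_i=P$ if and only if $i=\lambda$. It is a \textbf{complete set of key polynomials} for $\mu'$ if each $Q_l$ is an element of least degree in the set of nonconstant $f\in K[x]$ such that
\begin{equation}\tag{$*_l$}
\mu'_i(f)<\mu'(f)\quad\text{for all } i<l.
\end{equation}
When $l$ is a limit ordinal, $Q_l$ is a \textbf{limit key polynomial}.
\end{defi}

Thus $m_1=1$, and the $m_i$ are nondecreasing. Such families exist, and any initial segment can be completed. Indeed, $P$ always satisfies $(*_l)$, so the recursion can go on until $P$ is chosen. It must stop, since the equalities $\mu'_i(Q_i)=\mu'(Q_i)$ force the $Q_i$ to be distinct. We check in Remark \ref{compare} that the families used in \cite{SS} are of this kind.

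\begin{lem}\label{gauss}
Let $B$ be the ball of radius $\eps\in\Gamma$ containing $\theta$. For a nonzero polynomial $f=u\prod_c(x-c)\in\Kb[x]$, put
\[ \mu_B(f)=\mu(u)+\sum_c\min\{\eps,\mu(\theta-c)\}. \]
\begin{enumerate}
\item The map $f\mapsto(\mu_B(f),-N_B(f))$ is a valuation with values in $\Gamma\times\mathbb Z$, ordered lexicographically.
\item We have $\mu_B(f)\leqslant\mu(f(z))$ for all $z\in B$. Moreover, $\mu_B(f)<\mu'(f)$ if and only if $f$ has a root $c$ with $\mu(\theta-c)>\eps$.
\item If $N_B(f)=0$, then $\ini f(z)=\ini f(\theta)$ for all $z\in B$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the monomial valuation $\sum u_n(x-\theta)^n\mapsto\min_n(\mu(u_n)+n\eps,-n)$ of $\Kb[x]$. It sends $x-c$ to $(\eps,-1)$ if $c\in B$, and to $(\mu(\theta-c),0)$ otherwise. It is therefore the map in (1). Assertions (2) and (3) are checked on each factor $x-c$ by writing $z-c=(z-\theta)+(\theta-c)$.
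\end{proof}

From now on, fix a complete set of key polynomials. For each $i$, choose a root $a_i$ of $Q_i$ for which $\eps_i=\mu(\theta-a_i)$ is greatest, and put
\[ B_i=\{z\in\Kb\mid\mu(z-\theta)\geqslant\eps_i\},\qquad N_i=N_{B_i},\qquad G_i=G_{K(a_i)}. \]
We have $a_1\in K$, $a_\lambda=\theta$ and $B_\lambda=\{\theta\}$, while $\eps_i$ is finite for $i<\lambda$.

\begin{prop}\label{balls}
Let $l\leqslant\lambda$ and let $f\in K[x]$ be nonzero.
\begin{enumerate}
\item We have $\eps_i<\eps_l$ for all $i<l$. If $\deg f<m_l$, then $f$ has no root in $B_l$.
\item If $l<\lambda$, then $\mu'_l(f)=\mu_{B_l}(f)$ and $N_l(f)=\delta_l(f)N_l(Q_l)$.
\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on $l$. By (2) for the indices $i<l$ and Lemma \ref{gauss}(2), a nonconstant polynomial satisfies $(*_l)$ if and only if a root $c$ of it closest to $\theta$ satisfies $\mu(\theta-c)>\eps_i$ for all $i<l$. Applied to $Q_l$, this gives $\eps_l>\eps_i$. Consequently, if $f$ has a root in $B_l$, it satisfies $(*_l)$ and $\deg f\geqslant m_l$. This proves (1).

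Now let $l<\lambda$ and expand $f=\sum c_nQ_l^n$. The nonzero $c_n$ have no root in $B_l$, and $Q_l$ has no root closer to $\theta$ than $a_l$. So the valuation of Lemma \ref{gauss}(1) sends a nonzero term $c_nQ_l^n$ to
\[ \bigl(\mu'(c_n)+n\beta_l,\ -nN_l(Q_l)\bigr). \]
These values are distinct, because $N_l(Q_l)\geqslant1$. The value of $f$ is therefore the least of them, which is $(\mu'_l(f),-\delta_l(f)N_l(Q_l))$.
\end{proof}

In particular, the balls $B_i$ decrease, each $\mu'_i$ is a valuation, and $\mu'_i(f)$ is nondecreasing in $i$. We say that a property holds \textbf{for large $i<l$} if there is $i_0<l$ such that it holds whenever $i_0\leqslant i<l$. When $l$ is a successor, this means that it holds for $i=l-1$. For instance, $m_i$ is constant for large $i<l$, since the degrees are bounded.

\begin{coro}\label{basic}
Let $l\leqslant\lambda$.
\begin{enumerate}
\item $Q_l$ is irreducible, and $\ini f(a_l)=\ini f(\theta)$ for all nonzero $f\in K[x]$ of degree less than $m_l$. These are exactly the nonzero homogeneous elements of $G_l$.
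\item If $l>1$, each such $f$ satisfies $\mu'_i(f)=\mu'(f)$ for large $i<l$.
\item If $l>1$, then $1\leqslant\delta_i(Q_l)\leqslant m_l/m_i$ for all $i<l$, and $\delta_i(Q_l)$ is constant for large $i<l$.
\end{enumerate}
\end{coro}

\begin{proof}
(1) As $a_l\in B_l$, Proposition \ref{balls}(1) shows that $a_l$ has degree $m_l$ over $K$. So $K(a_l)^*$ consists of the $f(a_l)$ in question. The equality is Lemma \ref{gauss}(3) if $l<\lambda$, and is trivial if $l=\lambda$.

(2) The polynomial $f$ does not satisfy $(*_l)$, and $\mu'_i(f)$ is nondecreasing in $i$.

(3) The upper bound is clear, and the lower bound holds because $a_l\in B_i$. If $i<j<l$ and $m_i=m_j$, these bounds give $\delta_i(Q_j)=1$, whence $N_j(Q_j)\leqslant N_i(Q_j)=N_i(Q_i)$. So, for large $i<l$, the positive integers $N_i(Q_l)$ and $N_i(Q_i)$ are nonincreasing. They stabilize, and so does their quotient $\delta_i(Q_l)$.
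\end{proof}

\begin{defi}
For $1<l\leqslant\lambda$, the \textbf{effective degree of} $Q_l$ is the value $d_l$ of $\delta_i(Q_l)$ for large $i<l$.
\end{defi}

By Corollary \ref{basic}(3), $d_l=1$ unless $m_l>m_i$ for all $i<l$. Hence only finitely many $d_l$ differ from $1$.

\section{Effective degrees and the defect formula}

\begin{lem}\label{main}
Let $l\leqslant\lambda$. Every root $b$ of $Q_l$ which lies in $B_i$ for all $i<l$ is a root of $H_{a_l}$.
\end{lem}

\begin{proof}
If $l=1$, then $b=a_1$. Let $l>1$. We claim that $\mu(g(b))=\mu'(g)$ for all $g\in K[x]$ with $\deg g<m_l$.

Otherwise, take a counterexample $g$ of least degree. It is not constant. Write
\[ Q_l=qg+s,\qquad \deg s<\deg g. \]
The polynomials $q,g,s$ have degree less than $m_l$, and they are nonzero ($s\neq0$ because $Q_l$ is irreducible). By Corollary \ref{basic}(2), there is $i<l$ such that $\mu'_i$ and $\mu'$ agree on all three. Since $b\in B_i$, Lemma \ref{gauss}(2) gives $\mu(q(b))\geqslant\mu'(q)$ and $\mu(g(b))\geqslant\mu'(g)$. The second inequality is strict by the choice of $g$. Using the minimality of $\deg g$, and then $Q_l(b)=0$, we get
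\[ \mu'(s)=\mu(s(b))=\mu(q(b)g(b))>\mu'(qg). \]
As $\mu'_i$ and $\mu'$ agree on $s$ and on $qg$, it follows that $\mu'_i(Q_l)=\mu'(qg)=\mu'(Q_l)$. This contradicts $(*_l)$ and proves the claim.

By the claim and Corollary \ref{basic}(1), $\mu(g(b))=\mu(g(a_l))$ whenever $\deg g<m_l$. Reducing modulo $Q_l$, we obtain the same equality for all $g\in K[x]$, and Lemma \ref{conj} applies.
\end{proof}

\begin{lem}\label{hstep}
Let $1<l\leqslant\lambda$. Then $h(a_l)=d_l\,h(a_i)$ for large $i<l$.
\end{lem}

\begin{proof}
The balls decrease and $Q_l$ has finitely many roots. So, for large $i<l$, every root of $Q_l$ in $B_i$ lies in all the $B_j$, $j<l$, and is a root of $H_{a_l}$ by Lemma \ref{main}. Since $Q_l$ has no repeated factor over $K^h$, this gives $N_i(H_{a_l})=N_i(Q_l)$. In the same way, Lemma \ref{main} for the index $i$ gives $N_i(H_{a_i})=N_i(Q_i)$. Both $a_i$ and $a_l$ lie in $B_i$, so Lemma \ref{orbit} and Proposition \ref{balls}(2) yield
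\[ \frac{h(a_l)}{h(a_i)}=\frac{N_i(Q_l)}{N_i(Q_i)}=\delta_i(Q_l). \qedhere \]
\end{proof}

\begin{lem}\label{rstep}
Let $1<l\leqslant\lambda$.
\begin{enumerate}
\item If $l=i+1$, then $m_l=d_lm_i$ and $r(a_l)=d_l\,r(a_i)$.
\item If $l$ is a limit ordinal, then $G_l=G_i$, and so $r(a_l)=r(a_i)$, for large $i<l$.
\end{enumerate}
\end{lem}

\begin{proof}
By Corollary \ref{basic}(1), we have $G_i\subset G_j$ for $i\leqslant j$, with equality if $m_i=m_j$.

(1) Put $d=d_l=\delta_i(Q_l)$ and $\xi=\ini Q_i(\theta)$. Expand $Q_l=\sum c_nQ_i^n$, and let $S$ be the set of indices of the terms of least value, so that $d=\max S$. Since $\mu'_i(Q_l)<\mu'(Q_l)$, we have $\sum_{n\in S}\ini(c_n(\theta))\,\xi^n=0$. Divide by $\ini c_d(\theta)$, a unit of $G_i$. By Corollary \ref{basic}(1), the result can be written
\[ \xi^d+\sum_{n\in S,\ n<d}\ini(b_n(\theta))\,\xi^n=0,\qquad b_n\in K[x],\ \deg b_n<m_i. \]
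Thus $F=Q_i^d+\sum b_nQ_i^n$ satisfies $\mu'(F)>d\beta_i=\mu'_i(F)$, and hence $(*_l)$. Therefore $m_l\leqslant dm_i$, and equality holds by Corollary \ref{basic}(3).

The polynomials of degree less than $m_l$ are now the $f=\sum_{n<d}f_nQ_i^n$ with $\deg f_n<m_i$. If $f\neq0$, then $\mu'(f)=\mu'_i(f)$ by Corollary \ref{basic}(2). In other words, the sum of the $\ini(f_n(\theta))\,\xi^n$ over the terms of least value is nonzero and equals $\ini f(\theta)$. So $1,\xi,\dots,\xi^{d-1}$ satisfy no nontrivial homogeneous relation over $G_i$, and they generate $G_l$. They form a basis of $G_l$ over $G_i$, and we conclude by Lemma \ref{rank}.

(2) Take $i<l$ such that $m_j=m_i$ for $i\leqslant j<l$. Let $f\in K[x]$ be nonzero of degree less than $m_l$, and choose $j$ in this range with $\mu'_j(f)=\mu'(f)$. By Lemma \ref{gauss}(2), $f$ has no root in $B_{j+1}$. Since $j+1<l$, Lemma \ref{gauss}(3) gives $\ini f(\theta)=\ini f(a_{j+1})\in G_{j+1}=G_i$. Hence $G_l=G_i$.
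\end{proof}

\begin{thm}\label{formula}
Let $L|K$ be a finite simple extension of valued fields, and let $\{Q_i\}_{1\leqslant i\leqslant\lambda}$ be a complete set of key polynomials for $\mu'$. Then
\[ d_{L|K}(\mu',\mu)=\prod_{\substack{j\leqslant\lambda\\ j\ \mathrm{limit}}}d_j. \]
\end{thm}

\begin{proof}
We show by induction on $l$ that $\df(a_l)$ is the product of the $d_j$ over the limit ordinals $j\leqslant l$. The theorem is the case $l=\lambda$.

Since $a_1\in K$, we have $\df(a_1)=1$. If $l=i+1$, Lemmas \ref{hstep} and \ref{rstep}(1) give $\df(a_l)=\df(a_i)$. If $l$ is a limit ordinal, Lemmas \ref{hstep} and \ref{rstep}(2) give $\df(a_l)=d_l\df(a_i)$ for large $i<l$. We may take $i$ so large that $d_j=1$ for $i<j<l$, and the induction is complete.
\end{proof}

\begin{rem}\label{compare}
The key polynomials of \cite{SS} come from the recursion of \cite{HMOS,M}. It starts with $Q_1=x$, and at a limit ordinal $l$ it takes a monic polynomial of least degree satisfying $(*_l)$. At a successor $i+1$, it lifts the minimal polynomial of $\ini Q_i(\theta)$ over the algebra generated by $G_K$ and the $\ini Q_j(\theta)$, $j<i$, with nonzero homogeneous elements inverted.

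Such a lift also has least degree. To see this, assume inductively that $\{Q_j\}_{j\leqslant i}$ obeys Definition \ref{key}, and complete it in any way. The proof of Lemma \ref{rstep} shows that the algebra in question is $G_i$ and that the minimal polynomial has degree $d_{i+1}$. A lift satisfies $(*_{i+1})$ and has degree $d_{i+1}m_i=m_{i+1}$, as required.

These families, with $P$ as last term, therefore satisfy Definition \ref{key}. Their limit indices are $\omega,\omega2,\dots$, and the factor $d_{\omega j}$ of \cite{SS} is ours if $\omega j\leqslant\lambda$ and is $1$ otherwise. If $n_0$ is least with $\lambda\leqslant\omega n_0$, Theorem \ref{formula} reads $d_{L|K}(\mu',\mu)=\prod_{j=1}^{n_0}d_{\omega j}$, which is the formula of \cite[Corollaries 4.3 and 4.5]{SS}.
\end{rem}

\begin{coro}
Let $\mu^{(1)},\dots,\mu^{(g)}$ be the extensions to $L$ of the valuation of $K$. Let $e_s$ and $f_s$ be the ramification index and residue degree of $\mu^{(s)}$, and let $d^{(s)}_j$ be the effective degrees of a complete set of key polynomials for it. Then
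\[ [L:K]=\sum_{s=1}^g e_sf_s\prod_{j\ \mathrm{limit}}d_j^{(s)}. \]
\end{coro}

\begin{proof}
By the conjugation theorem, $\mu^{(s)}$ has the form $f(\theta)\mapsto\mu(f(\theta_s))$ for a root $\theta_s$ of $P$. By Lemma \ref{conj} and the definition of $D$, two roots give the same extension exactly when they are conjugate over $K^h$. Hence $P=\prod_sH_{\theta_s}$ and $[L:K]=\sum_s r(\theta_s)\df(\theta_s)$. Apply Theorem \ref{formula} to each $\theta_s$.
\end{proof}

\begin{coro}
Let $l\leqslant\lambda$ be a limit ordinal. Then $d_l$ is a power of the characteristic exponent $p$ of $k_K$. If $K$ is henselian, $d_l$ equals the jump $m_l/m_i$ for large $i<l$.
\end{coro}

\begin{proof}
The integer $d_l$ divides the defect, which is a power of $p$ by Ostrowski's lemma (see \cite{Ku}). If $K=K^h$, then $h(a_i)=m_i$ for all $i$, and Lemma \ref{hstep} gives the second assertion.
\end{proof}

\begin{ex}
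Take $K=\mathbb Q$ with the $5$-adic valuation, and $P=x^2+1$, which splits over $\mathbb Q_5$. Choose integers $a_i$ such that $\eps_i=\mu(\theta-a_i)$ increases strictly to infinity. The $Q_i=x-a_i$, followed by $Q_\omega=P$, form a complete set of key polynomials. Since $\mu(2\theta)=0$, the root $-\theta$ lies outside $B_i$ as soon as $\eps_i>0$. Hence $d_\omega=N_i(P)/N_i(Q_i)=1$ and the defect is trivial, although the jump is $2$.
\end{ex}

\section{Limit key polynomials of defectless extensions}

\begin{prop}
Suppose that $\mu$ has rank $1$ and that $d_{L|K}(\mu',\mu)=1$. Let $l\leqslant\lambda$ be a limit ordinal such that $m_l>m_i$ for all $i<l$. Then $Q_l=P$, and the values $\beta_i$, $i<l$, are unbounded in $\Gamma$.
\end{prop}

\begin{proof}
Put $n=h(a_l)$. Theorem \ref{formula} gives $d_l=1$, so by Lemma \ref{hstep} we have $n=h(a_i)\leqslant m_i<m_l$ for large $i<l$.

Suppose that some $\eps\in\Gamma$ exceeds all the $\eps_i$, $i<l$. In rank $1$ the completion of $K$ is henselian, so $K$ is dense in $K^h$. Approximating the coefficients of $H_{a_l}$, we find a monic $f\in K[x]$ of degree $n$ with $\mu(f(a_l))\geqslant n\eps$. Some root $c$ of $f$ satisfies $\mu(a_l-c)\geqslant\eps$, and then $\mu(\theta-c)>\eps_i$ for all $i<l$. So $f$ satisfies $(*_l)$, which contradicts $n<m_l$. Thus the $\eps_i$, $i<l$, are unbounded, whence $\eps_l=\infty$ and $Q_l=P$.

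Finally, let $i<j<l$ with $m_i=m_j$. Then $\delta_i(Q_j)=1$, so $\mu'_i(Q_j)=\beta_i$. The contribution of the root $a_j$ gives
\[ \beta_j-\beta_i=\mu_{B_j}(Q_j)-\mu_{B_i}(Q_j)\geqslant\eps_j-\eps_i, \]
and the $\beta_j$ are unbounded too.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} K.~Aghigh and S.~K.~Khanduja. \textit{On chains associated with elements algebraic over a henselian valued field}. Algebra Colloq., 12:607--616, 2005.

\bibitem{APZ} V.~Alexandru, N.~Popescu and A.~Zaharescu. \textit{A theorem of characterization of residual transcendental extensions of a valuation}. J. Math. Kyoto Univ., 28:579--592, 1988.

\bibitem{D} A.~Dutta. \textit{An invariant of valuation transcendental extensions and its connection with key polynomials}. J. Algebra, 2024.

\bibitem{DG} A.~Dutta and R.~Ghosh. \textit{On defectless unibranched simple extensions, complete distinguished chains and certain stability results}. arXiv:2503.07830, 2025.

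\bibitem{DM} A.~Dutta and W.~Mahboub. \textit{Common extensions of valuations to rational function fields}. arXiv:2607.11381, 2026.

\bibitem{DB} N.~Dwivedi and A.~Bishnoi. \textit{On simple extensions generated by key polynomials}. arXiv:2609.15450, 2026.

\bibitem{EP} A.~J.~Engler and A.~Prestel. \textit{Valued fields}. Springer Monographs in Mathematics. Springer, Berlin, 2005.

\bibitem{HMOS} F.~J.~Herrera Govantes, W.~Mahboub, M.~A.~Olalla Acosta and M.~Spivakovsky. \textit{Key polynomials for simple extensions of valued fields}. arXiv:1406.0657, 2014.

\bibitem{Ka} I.~Kaplansky. \textit{Maximal fields with valuations}. Duke Math. J., 9:303--321, 1942.

\bibitem{Ku} F.-V.~Kuhlmann. \textit{The defect}. arXiv:1004.2135, 2010.

\bibitem{ML} S.~Mac Lane. \textit{A construction for absolute values in polynomial rings}. Trans. Amer. Math. Soc., 40:363--395, 1936.

\bibitem{M} W.~Mahboub. \textit{Une construction explicite de polyn\^omes-cl\'es pour des valuations de rang fini}. Th\`ese de Doctorat, Institut de Math\'ematiques de Toulouse, 2013.

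\bibitem{MMS} W.~Mahboub, A.~Mansour and M.~Spivakovsky. \textit{On common extensions of valued fields}. J. Algebra, 2021.

\bibitem{NN} E.~Nart and J.~Novacoski. \textit{The defect formula}. Adv. Math., 428, 2023. arXiv:2207.11119.

\bibitem{NNP} E.~Nart, J.~Novacoski and G.~Peruginelli. \textit{A topological approach to key polynomials}. arXiv:2404.08357, 2024.

\bibitem{N} J.~Novacoski. \textit{Key polynomials and minimal pairs}. J. Algebra, 523:1--14, 2019.

\bibitem{SS} J.-C.~San Saturnino. \textit{Defect of an extension, key polynomials and local uniformization}. J. Algebra, 481:91--119, 2017. Statements are numbered as in arXiv:1412.7697 (December 2014).

\bibitem{V1} M.~Vaqui\'e. \textit{Famille admissible de valuations et d\'efaut d'une extension}. J. Algebra, 311(2):859--876, 2007.

\bibitem{V2} M.~Vaqui\'e. \textit{Extensions de valuation et polygone de Newton}. Ann. Inst. Fourier (Grenoble), 58(7):2503--2541, 2008.

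\end{thebibliography}
\end{document}
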